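\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}

\newdefinition{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Remoteness of transitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The remoteness of a set of permutations is the least radius of a Hamming ball containing it. Cameron and Gadouleau proved that a transitive group of degree $n$ has remoteness $n-1$ or $n$, and that the value is $n-1$ when the group has odd order. They left open the complexity of deciding between the two values. We first extend their odd order theorem to all soluble transitive groups whose point stabiliser has no element of order $p-1$ for any prime $p$ dividing $n$, and we show that no such prime can be left out of this condition. We then settle the complexity question: it is NP-complete to decide whether a transitive group has remoteness $n-1$, even for soluble groups whose degree is a power of $3$. The same holds for the covering radius.
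\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

Let $S_n$ carry the Hamming distance $d(\pi,\sigma)=|\{i : i\pi\ne i\sigma\}|$. The {\em remoteness} and the {\em covering radius} of a nonempty set $C\subseteq S_n$ are
$$
 r(C)=\min_{\pi\in S_n}\max_{c\in C}d(\pi,c),\qquad \mathrm{cr}(C)=\max_{\pi\in S_n}\min_{c\in C}d(\pi,c).
$$
We call $\pi$ a {\em transversal} of a transitive group $G\le S_n$ if it agrees with every element of $G$ in exactly one point. Any permutation agrees with the elements of $G$ in one point on average. Hence $r(G)=\mathrm{cr}(G)=n-1$ if $G$ has a transversal, and otherwise $r(G)=n$ and $\mathrm{cr}(G)<n-1$ \cite{CG12,CW05}. For the same reason, $\pi$ is a transversal if and only if it maps no ordered pair of distinct points into the $G$-orbit of that pair \cite{CG12}.

A regular group has a transversal if and only if its Sylow $2$-subgroups are trivial or non-cyclic; this is the Hall--Paige conjecture \cite{HP55}, proved in \cite{BCCSZ20,Eva09,Wil09}. Cameron and Gadouleau \cite{CG12} proved that every transitive group of odd order has a transversal, and treated several other classes, including the dihedral groups. They left open the complexity of deciding whether $r(G)=n$ for a transitive group given by generators. Computing the distance from a {\em given} permutation to a group is known to be NP-hard \cite{BCW09,Pin05}, but those reductions rely on intransitive groups.

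We extend the odd order theorem in Section~\ref{sec:soluble}. The rest of the paper proves our main result, which shows that no efficient criterion covers all transitive groups, or even all soluble ones, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem} \label{th:main}
Given generators of a transitive group $G\le S_n$, it is NP-complete to decide whether $r(G)=n-1$, or equivalently whether $\mathrm{cr}(G)=n-1$. This remains true if $G$ is required to be soluble and $n$ to be a power of $3$.
\end{theorem}

In Section~\ref{sec:hypergraphs} we build groups whose transversals reflect the perfect matchings of a vertex-transitive hypergraph. In Section~\ref{sec:hard} we encode a Boolean formula in such a hypergraph. Since all vertices look alike, the formula cannot be written in any particular place. We store it in the right-hand side of a system of linear equations, as in the construction of Cai, F\"urer and Immerman \cite{CFI92}. Two further borrowed ideas are the simulation of a computation by translation-invariant rules on a grid (see \cite{GI13}), and the merging of several tiling equations into one, due to Greenfeld and Tao \cite[Theorem 3.1]{GT24}.

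All groups are finite and act on the right.

\section{Remoteness of soluble groups} \label{sec:soluble}

\begin{theorem} \label{th:soluble}
Let $G$ be a soluble transitive group of degree $n$. Suppose that there is no prime $p$ dividing $n$ for which a point stabiliser contains an element of order $p-1$. Then $r(G)=n-1$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. A minimal normal subgroup $N$ of $G$ is an elementary abelian $p$-group with $p\mid n$. The stabiliser of an orbit $\Delta=xN$ is $NG_x$. So the group induced on the set of $N$-orbits has a quotient of $G_x$ as point stabiliser, and by induction it has a transversal $\bar\pi$.

Identify each orbit $\Delta=xN$ with the vector space $N/N_x$, on which $G_x$ acts linearly, and choose $g_\Delta\in G$ mapping $\Delta$ to $\Delta\bar\pi$. Let $\omega$ be a primitive root modulo $p$, and let $\pi$ act on $\Delta$ as multiplication by $\omega$ followed by $g_\Delta$. For $g\in G$ there is exactly one $\Delta$ with $\Delta g=\Delta\bar\pi$. There $gg_\Delta^{-1}$ acts as $v\mapsto vA+b$, where $A$ is induced by an element of $G_x$. The order of $A$ is not divisible by $p-1$, so $\omega$ is not an eigenvalue of $A$. Thus $\omega v=vA+b$ has exactly one solution, and $\pi$ is a transversal.
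\end{proof}

Groups of odd order satisfy the hypothesis, by the Feit--Thompson theorem. So do the dihedral groups of degree coprime to $6$, which were treated separately in \cite{CG12}. The next corollary shows that the condition is needed for every prime.

\begin{corollary} \label{cor:exponent}
Let $n$ and $h$ be positive integers. All soluble transitive groups of degree $n$ whose point stabiliser has exponent dividing $h$ have remoteness $n-1$ if and only if $p-1\nmid h$ for every prime $p\mid n$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{th:soluble}. Conversely, let $p^a>1$ be the exact power of $p$ dividing $n$. Let $U$ be the cyclic group of order $p-1$ formed by the $u\in\Z_n$ with $u^{p-1}\equiv1 \pmod{p^a}$ and $u\equiv 1\pmod{n/p^a}$. We show that the group of maps $x\mapsto ux+b$ ($u\in U$, $b\in\Z_n$) has no transversal.

If $\pi$ is one, then $x\mapsto x\pi-ux$ is a permutation for all $u\in U$. Work modulo $p^a$, and let $P=\sum_{x\in\Z_n}x^{p-1}$. Since $\sum_{u\in U}u^j\equiv0$ for $0<j<p-1$, we have
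$$
 (p-1)P\equiv\sum_{u\in U}\sum_{x\in\Z_n}(x\pi-ux)^{p-1}\equiv(p-1)\bigl(1+(-1)^{p-1}\bigr)P,
$$
so $P\equiv0$. However, $\sum_{x=0}^{p^a-1}x^{p-1}\equiv-p^{a-1}$, by induction on $a$ and the binomial theorem. Hence $P\equiv-n/p\not\equiv0$.
\end{proof}

This power sum argument is the familiar one, used for $p=2,3$ in \cite{CG12}. Affine examples of this kind belong to the theory of strong and simultaneous complete mappings \cite{Eva12,Lou26}.

\section{Transitive groups from hypergraphs} \label{sec:hypergraphs}

\subsection{The construction}

We refer to the vertices of a hypergraph as {\em sites}, and we allow repeated edges.

\begin{definition}
A {\em symmetric hypergraph} $\cH=(B,E,K,\Phi)$ consists of a hypergraph $(B,E)$, a $3$-group $K$ acting on it and transitive on $B$, and an elementary abelian normal subgroup $\Phi$ of $K$. We require that the stabiliser in $K$ of any site lies in $\Phi$ and fixes every edge through that site.
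\end{definition}

We write $\Phi_x$ and $\Phi_e$ for the stabilisers of a site and of an edge, and $\Phi_{(C)}$ for the pointwise stabiliser of a set $C$ of sites. The orbits of $\Phi_e$ on $e$ are the {\em parts} of $e$. They all have size $|\Phi_e|/|\Phi_x|$.

An {\em assignment} chooses, for each site $x$, an edge $e(x)$ through $x$. An edge is {\em full} if it is chosen by all its sites, and {\em unused} if it is chosen by none. Thus a perfect matching is an assignment in which every edge is full or unused. An assignment is {\em balanced} if, for each edge $e$, the number of sites choosing $e$ is the same in every part of $e$. A {\em half-matching} is a balanced assignment in which at least half of the sites lie in full edges.

\begin{definition}
Let $m$ be a power of $3$ with $m>4t^2b$. A symmetric hypergraph is {\em $(t,b,m)$-admissible} if the following hold.
\begin{itemize}
\item[(A1)] Each site lies in $t$ edges, and two distinct edges share at most $b$ sites.
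\item[(A2)] Each edge has $m$ parts.
\item[(A3)] Each edge $e$ is partitioned into $\Phi_e$-invariant {\em clusters} of size at most $b$, such that $\Phi_{(C)}\Phi_{(C')}=\Phi_e$ for any two distinct clusters $C,C'$ of $e$.
\item[(A4)] There is a subgroup $\Lambda\le\Phi$ of order at most $b$ with $\Lambda\Phi_x=\Phi$ for all $x\in B$.
\end{itemize}
\end{definition}

Let $\cH$ be admissible and $Y=\F_m$. A {\em point} consists of a site $x$ and a pair $(y_e,z_e)\in Y^2$ for each edge $e\ni x$. There are $N=m^{2t}$ points at each site. Let $M$ be the group of all permutations of the points which preserve sites and act at $x$ by
\begin{equation} \label{eq:M}
 (y_e,z_e)\mapsto\bigl(y_e\sigma_e,\ z_e+\delta_{x,e}(y_e)\bigr).
\end{equation}
Here $\sigma_e\in\mathrm{AGL}(1,m)$ depends only on the edge $e$, and the functions $\delta_{x,e}:Y\to Y$ are arbitrary. An element $k\in K$ sends a point at $x$ to a point at $xk$, by carrying the coordinates on $e$ to $ek$. This action normalises $M$, and the group
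$$
 G(\cH)=MK
$$
is soluble and transitive, of degree $|B|N$, a power of $3$.

For $x\in e$ and $y\in Y$, the {\em slab} $S(x,e,y)$ is the set of the $N/m$ points at $x$ with $y_e=y$. The group $G(\cH)$ permutes the slabs.

\begin{lemma} \label{lemma:slab}
The group induced on a slab by its stabiliser in $G(\cH)$ has a transversal.
\end{lemma}

\begin{proof}
An element of $K$ fixing a site fixes all points at that site, so only $M$ need be considered. Put $s=t-1$ and write the points of the slab as $(z_0,y_1,z_1,\ldots,y_s,z_s)$. An element of the stabiliser acts by $z_0\mapsto z_0+\delta_0$ and $(y_j,z_j)\mapsto(y_j\sigma_j,z_j+\delta_j(y_j))$. Consider the permutation given by
$$
 y_j'=z_{j-1},\quad z'_{j-1}=z_{j-1}+y_j\quad(1\le j\le s),\qquad z_s'=-z_s.
$$
It agrees with this element exactly when $y_1=\delta_0$, $y_{j+1}=\delta_j(y_j)$ for $1\le j<s$, $z_{j-1}=y_j\sigma_j$ for $1\le j\le s$, and $-2z_s=\delta_s(y_s)$. These equations have a unique solution.
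\end{proof}

\subsection{From perfect matchings to transversals}

Let $R=(K/\Phi)\times\Lambda$, and let $\widetilde\cH$ consist of disjoint copies of $\cH$ indexed by $R$. The group $K\times R$ acts on it by $(x,\rho)(k,\rho_0)=(xk,\rho\rho_0)$. With the same $\Phi$, it is again $(t,b,m)$-admissible.

\begin{proposition} \label{prop:complete}
If $\cH$ has a perfect matching, then $G(\widetilde\cH)$ has a transversal.
\end{proposition}

\begin{proof}
Let $\cM$ be the set of edges of a perfect matching. By (A4), $|\Phi:\Phi_e|$ is a power of $3$ not exceeding $b$, so it divides $m$. Counting sites gives $\sum_{e\in\cM}m/|\Phi:\Phi_e|=|K/\Phi|$. Hence there is a map $f:K/\Phi\to\cM$ taking each value $e$ exactly $m/|\Phi:\Phi_e|$ times. For each $e\in\cM$ choose a complement $\Lambda^e\le\Lambda$ to $\Phi_e$ in $\Phi$. For each $s\in K/\Phi$ choose a representative $\hat s\in K$, and for $\rho=(s,\lambda)\in R$ put
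$$
 \alpha_\rho=(\hat s\lambda)^{-1},\qquad \beta_\rho=\lambda\hat s.
$$
Say that $\rho=(s,\lambda)$ and $\rho'=(s',\lambda')$ form an {\em $e$-pair} if $f(ss')=e$ and $\lambda\lambda'\in\Lambda^e$.

We claim that for each $(k,\rho_0)\in K\times R$ there is exactly one triple $(e,\rho,\rho')$ such that $(\rho,\rho')$ is an $e$-pair and
\begin{equation} \label{eq:triple}
 \rho'=\rho\rho_0,\qquad \alpha_\rho k\beta_{\rho'}^{-1}\in\Phi_e.
\end{equation}
Let $\rho_0=(s_0,\lambda_0)$. The conditions force $ss'=s^2s_0=\Phi k$. Squaring is a bijection in a group of odd order, so this determines $s$, $s'$ and $e$. It remains to require that $\lambda\lambda'=\lambda^2\lambda_0$ be the unique element of $\Lambda^e$ in the coset $\hat s^{-1}k(\hat s')^{-1}\Phi_e$. This determines $\lambda$ and $\lambda'$, and the claim follows.

For fixed $e$, the $e$-pairs form an $m$-regular bipartite graph between two copies of $R$. By K\"onig's theorem, it has a proper edge colouring with colour set $Y$. Index the parts of $e$ by $Y$, and let $o(x)$ be the index of the part containing $x$. Choose a site $x_0$ in each part, and define a permutation $\theta_e$ of $e$ by $x_0\varphi\mapsto x_0\varphi^{-1}$ for $\varphi\in\Phi_e$. As $\Phi_e$ is abelian of odd order, each of its elements agrees with $\theta_e$ exactly once in each part.

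For each $e\in\cM$, each $e$-pair $(\rho,\rho')$, of colour $y$ say, and each $x\in e$, consider the slabs
$$
 S=S(x\alpha_\rho,\ e\alpha_\rho,\ y)\ \mbox{ in copy }\rho,\qquad
 S'=S(x\theta_e\beta_{\rho'},\ e\beta_{\rho'},\ y+o(x))\ \mbox{ in copy }\rho'.
$$
Since $\cM$ is a perfect matching and each $\rho$ or $\rho'$ sees each colour once, the slabs $S$ partition the points, and so do the slabs $S'$. The elements of $G(\widetilde\cH)$ mapping $S$ onto $S'$ form a coset of the stabiliser of $S$. By Lemma~\ref{lemma:slab}, we can define $\pi$ on $S$ as a bijection onto $S'$ which agrees with each of them exactly once.

Now take $g=\mu(k,\rho_0)$ with $\mu\in M$. If $g$ maps a point of $S$ into $S'$, then it maps $S$ onto $S'$, because site stabilisers fix the incident edges. This happens if and only if
$$
 \rho'=\rho\rho_0,\qquad x\alpha_\rho k\beta_{\rho'}^{-1}=x\theta_e,\qquad y\sigma=y+o(x),
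$$
where $\sigma$ is the component of $\mu$ on the edge $e\alpha_\rho$ of copy $\rho$. The first two conditions imply (\ref{eq:triple}), which determines $e,\rho,\rho'$ and hence $y$. The third then selects one part of $e$, and the second holds for exactly one $x$ in that part. So $g$ agrees with $\pi$ exactly once.
\end{proof}

\subsection{From transversals to half-matchings}

In this subsection, $\cH$ is admissible and $\pi$ is a transversal of $G(\cH)$. For $k\in K$, let $A_k$ be the set of points $p$ such that $p^*=p\pi k^{-1}$ is at the same site as $p$. A {\em row} of $Y^2$ is a set $\{y\}\times Y$, and a {\em column} is a set $Y\times\{y\}$.

\begin{lemma} \label{lemma:tile}
For each $k\in K$ there is an edge $e$ such that $A_k$ is the union of $m$ slabs $S(x,e,y)$, at distinct sites. Each is mapped by $\pi$ onto a slab $S(xk,ek,y')$, and the $m$ pairs $(y,y')$ form a row or a column.
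\end{lemma}

\begin{proof}
For $p\in A_k$ let $M_p=\{\mu\in M:p\mu=p^*\}$. Since $\pi$ agrees exactly once with each $\mu k$, these sets partition $M$. Each has size $|M|/N$, so $|A_k|=N$. Give a point $p\in A_k$ at $x$ the $2t$ {\em labels} $(e,y_e(p),1)$ and $(e,y_e(p^*),2)$, for $e\ni x$.

Any two points $p\ne q$ of $A_k$ share a label. Otherwise, their conditions on each $\sigma_e$ in (\ref{eq:M}) are compatible, by $2$-transitivity, and their other conditions concern different values $\delta_{x,e}(y)$. This would give $M_p\cap M_q\ne\emptyset$.

Two given distinct labels occur together on at most $bN/m$ points. Indeed, if they are on different edges, the points lie at no more than $b$ sites, and each site contributes at most $N/m$, since $p\mapsto p^*$ is injective. If they are on the same edge $e$ and occur together, they prescribe $y\sigma_e=y'$ for some $y,y'$. The disjoint sets $M_p$ then lie in a set of size $|M|/m$, so there are at most $N/m$ of them.

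Suppose that no label is common to all of $A_k$. Fix $p_0\in A_k$, and for each label $l$ of $p_0$ choose $p_l\in A_k$ without that label. Every point of $A_k$ has some label $l$ of $p_0$, and also a label of $p_l$. Thus $N\le4t^2bN/m$, a contradiction.

So there is a common label, on an edge $e$ say, and the pairs $(y,y')=(y_e(p),y_e(p^*))$ lie in one row or column. The $m$ conditions $y\sigma_e=y'$ from this row or column partition $M$ into equal sets. They therefore split $A_k$ into $m$ classes of size $N/m$.

Two points of one class at different sites share a label on an edge other than $e$, for otherwise their sets $M_p$ would again meet. If a class contained points $p_1,p_2$ at different sites, then each of its points would share such a label with $p_1$ or $p_2$. A given label on an edge other than $e$ occurs in the class at no more than $b$ sites, and at most $N/m^2$ times at each. This gives $N/m\le4tbN/m^2$, a contradiction.

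Hence each class lies at one site $x$. By its size, it equals $S(x,e,y)$, and its image under $\pi k^{-1}$ is $S(x,e,y')$. Two classes at the same site would coincide or have the same image, so the sites are distinct.
\end{proof}

\begin{proposition} \label{prop:sound}
If $G(\cH)$ has a transversal, then $\cH$ has a half-matching.
\end{proposition}

\begin{proof}
Call $(x,x')$ a {\em link} if $\pi$ maps some point at $x$ to a point at $x'$, and say that it {\em lies on} $k$ if $xk=x'$. By Lemma~\ref{lemma:tile}, these points form a slab $S(x,e,y)$, whose image is a slab $S(x',e',y')$. We call $(y,y')$ the {\em value} of the link. Slabs at the same site on different edges intersect. So each site $x$ is the first site of exactly $m$ links, all with the same edge $e=e(x)$. Likewise each $x'$ is the second site of exactly $m$ links, all with the same edge $e'=e'(x')$. We show that both assignments $e(\cdot)$ and $e'(\cdot)$ are balanced, and that one of them is a half-matching.

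For an edge $e$ and a coset $\Phi_ek$, consider the links $(x,x')$ with $e(x)=e$ which lie on some element of $\Phi_ek$. Call this set a {\em family} if it is nonempty. The families partition the links, since $\Phi_x\le\Phi_e$. Fix a family $F$, and choose $k$ so that a link of $F$ lies on $k$. Then all $m$ links on $k$ belong to $F$. Suppose first that their values form a row $\{y_0\}\times Y$.

Two links of $F$ whose first sites are in different clusters lie on a common element of $\Phi_ek$, by (A3). Their values therefore agree in exactly one coordinate. For any link of $F$, at least $m-b\ge2$ of the links on $k$ start in another cluster. It follows that its value is in $\{y_0\}\times Y$. Consequently, all links of $F$ with value $(y_0,y')$ start in a single cluster $C(y')$.

Let $\Theta$ be the set of $\varphi\in\Phi_e$ such that some link of $F$ lies on $\varphi k$. For $\varphi\in\Theta$, the $m$ links on $\varphi k$ belong to $F$ and take each value $(y_0,y')$ once. So, for each $y'$, the set $\Theta$ is a union of cosets of groups $\Phi_x$ with $x\in C(y')$, and it is invariant under $\Phi_{(C(y'))}$. As $m>b$, at least two different clusters $C(y')$ occur. Thus $\Theta=\Phi_e$ by (A3).

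Each link of $F$ lies on $|\Phi_x|$ elements of $\Phi_ek$, so $|F|=m|\Phi_e|/|\Phi_x|=|e|$. The links of $F$ have distinct first sites, since the slab $S(x,e,y_0)$ belongs to only one link. Hence each site of $e$ is the first site of exactly one link of $F$, and $e$ is full for $e(\cdot)$. If instead the values form a column, the same argument shows that each site of $ek$ is the second site of exactly one link of $F$, and $ek$ is full for $e'(\cdot)$.

A link of $F$ starting in a part $O$ of $e$ ends in the part $Ok$ of $ek$. So in both cases $F$ has exactly $|O|$ links from $O$ to $Ok$, for every $O$. Summing over families shows that both assignments are balanced. Finally, at least half of the $m|B|$ links belong to row families, or at least half belong to column families. Accordingly, $e(\cdot)$ or $e'(\cdot)$ is a half-matching.
\end{proof}

\section{A hard family of hypergraphs} \label{sec:hard}

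In this section, {\em bounded} means bounded by an absolute constant. We prove the following.

\begin{proposition} \label{prop:hard}
From a Boolean formula one can construct in polynomial time a $(t,b,m)$-admissible hypergraph $\cH$, with $t,b,m$ bounded, together with generators for $K$, $\Phi$ and $\Lambda$. If the formula is satisfiable, then $\cH$ has a perfect matching. If it is not, then $\cH$ has no half-matching.
\end{proposition}

\subsection{A family of $3$-groups}

Let $q\ge3$ be a power of $3$, let $V=\Z_q^4$ with unit vectors $\epsilon_i$, and let $\cA$ be the space of functions $V\to\F_3$. Put $\partial_i\varphi(x)=\varphi(x+\epsilon_i)-\varphi(x)$. Then $\cA$ is a free module of rank one over $\F_3[\partial_1,\ldots,\partial_4]/(\partial_1^q,\ldots,\partial_4^q)$, generated by the indicator function $1_0$ of the origin. Let
$$
 D=\partial_1\partial_4-\partial_2\partial_3,\qquad \Phi=\ker D\le\cA.
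$$
We need many translation-invariant classes in $\cA/D\cA$. This is a question about socles modulo Frobenius powers, a subject studied in \cite{KV07}; a direct computation suffices here.

\begin{lemma} \label{lemma:socle}
The functions $c_i=\partial_1^i\partial_2^{q-1-i}\partial_3^{q-1}1_0$, for $0\le i<q$, are linearly independent modulo $D\cA$. Their classes modulo $D\cA$ are invariant under translation.
\end{lemma}

\begin{proof}
Substituting $(su,sv,tu,tv)$ for $(\partial_1,\ldots,\partial_4)$ gives a linear map from $\cA/D\cA$ to $\F_3[s,t,u,v]/(s^q,t^q)$. It sends the $c_i$ to distinct nonzero monomials, which proves independence.

For invariance we check that $\partial_jc_i\in D\cA$, using $\partial_2\partial_3\equiv\partial_1\partial_4$. We have $\partial_3c_i=0$ and $\partial_1c_i\equiv\partial_1^q\partial_3^i\partial_4^{q-1-i}1_0=0$. Next, $\partial_2c_0=0$, and $\partial_2c_i=\partial_1c_{i-1}$ for $i\ge1$. Finally, $\partial_4c_0\equiv\partial_1^{q-1}\partial_4^q1_0=0$, and $\partial_4c_i\equiv\partial_1^{i-1}\partial_2^{q-i}\partial_3^q1_0=0$ for $i\ge1$.
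\end{proof}

\begin{lemma} \label{lemma:periodic}
Let $q_0$ be a power of $3$ with $4\nu<q_0\le q$, and let $\Lambda$ consist of the elements of $\Phi$ which are $q_0$-periodic in each coordinate. On any translate of $\{0,\ldots,\nu\}^4$, each element of $\Phi$ agrees with some element of $\Lambda$.
\end{lemma}

\begin{proof}
By translation, consider the box itself. A linear form in the values on the box can be written as $\varphi\mapsto(P\varphi)(0)$, with $P$ a polynomial of degree at most $4\nu$ in the $\partial_i$. Suppose that it vanishes on $\Lambda$, the kernel of $D$ on functions on $\Z_{q_0}^4$. On those functions it then equals $\varphi\mapsto(P'D\varphi)(0)$ for some polynomial $P'$. Hence $P-P'D\in(\partial_1^{q_0},\ldots,\partial_4^{q_0})$. Comparing homogeneous components of degree less than $q_0$ shows that $D$ divides $P$. So the form vanishes on $\Phi$, and $\Lambda$ and $\Phi$ have the same restrictions to the box.
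\end{proof}

Write the given formula in binary, and pad it with the symbol $2$ to a word $u\in\F_3^q$. Here $q$ is the least power of $3$ exceeding both the length of the formula and an absolute constant $q_0$ chosen in Section~\ref{sec:enlarge}. Choose $c\in\sum_iu_ic_i+D\cA$ with $c(0)=0$. Let
$$
 K_c=\{(a,\varphi)\in V\times\cA:\ D\varphi(x)=c(x+a)-c(x)\mbox{ for all }x\},
$$
with product $(a,\varphi)(a',\varphi')=(a+a',\varphi+\varphi'(\cdot+a))$. This is a $3$-group, and by Lemma~\ref{lemma:socle} every $a\in V$ occurs. For a power $L$ of $3$, polynomial in $q$ and specified below, put
$$
 K=K_c\times\Z_q\times\Z_L^2,\qquad T=K/\Phi=\Z_q^5\times\Z_L^2,
$$
where $\Phi$ is identified with the set of elements $(0,\varphi)$. Conjugation by $K$ acts on $\Phi$ by translations. An element of $K$ is {\em short} if its component $a\in V$ is represented by a bounded integer vector.

\subsection{Local rules}

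A {\em rule} over an alphabet $\Sigma$ is a triple $(\kappa,A,A')$ with $\kappa\in K$ and $A,A'\subseteq\Sigma$. A function $\tau:K\to\Sigma$ {\em obeys} it if
$$
 \tau(k)\in A\iff\tau(\kappa k)\in A'\qquad\mbox{for all }k\in K.
$$

\begin{lemma} \label{lemma:rules}
One can compute in polynomial time an alphabet $\Sigma$ of bounded size, a set $V_0\subseteq V$ of bounded vectors, and a bounded number of rules with short $\kappa$, with the following property. Let $H$ consist of the elements of $\Phi$ vanishing on $V_0$. Then the formula is satisfiable if and only if some $\tau:K\to\Sigma$ is constant on the cosets $Hk$ and obeys all the rules. The bounds do not depend on $q_0$.
\end{lemma}

\begin{proof}
Let $H_0=\{\varphi\in\Phi:\varphi(0)=0\}$. A coset $H_0k$ is specified by the image $x\in T$ of $k$ and by $v=\varphi(0)$, where $(a,\varphi)$ is the component of $k$ in $K_c$. We first use a bounded number of unknown functions on these cosets, with bounded ranges. We impose {\em local conditions}, that is, relations between their values at $\kappa_1k,\ldots,\kappa_sk$, required for all $k$, where $s$ is bounded and the $\kappa_i$ are short.

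Let $\kappa_0\in\Phi$ be the constant function $1$. Left multiplication by $\kappa_0$ adds $1$ to $v$. So a local condition can force an unknown to be a function on $T$, and we impose this on all unknowns except one, $\xi$, which takes values in $\F_3$.

{\em Reading the formula.} Require that $\xi(\kappa_0k)=\xi(k)+1$, and that $\xi$ be invariant under the generators of $\Z_q\times\Z_L^2$. This says exactly that $\xi(k)=v-\sigma(a)$ for some $\sigma\in\cA$. Write $D\varphi(x)=\sum_jd_j\varphi(x+a_j)$, with $a_j\in\{0,1\}^4$. Choose $\kappa'_j=(a_j,\varphi_j)\in K_c$ with $\varphi_j(0)=0$, which is possible by adding a constant. Then
$$
 \sum_jd_j\,\xi(\kappa_j'k)=D\varphi(0)-D\sigma(a)=(c-D\sigma)(a).
$$
Local conditions can therefore refer to the function $\eta=c-D\sigma$. By Lemma~\ref{lemma:socle}, the word $u$ can be recovered by linear algebra from any translate of $\eta$.

{\em Marking an origin.} For $1\le i\le7$, a $0/1$ unknown invariant under the other six unit translations of $T$ describes a subset $C_i$ of the $i$th cyclic factor. Require a further $0/1$ unknown to change its value between $x$ and $x+\epsilon_i$ whenever $x_i\notin C_i$. Since the factor has odd order, this is possible exactly when $C_i\ne\emptyset$.

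For $(i,j)=(1,5),(2,5),(3,5),(4,5),(6,7)$, take also a $0/1$ unknown depending only on $x_i-x_j$, which describes a set $C_{ij}$. Forbid exactly two of
$$
 x_i\in C_i,\qquad x_j\in C_j,\qquad x_i-x_j\in C_{ij}
$$
to hold. Then $C_{ij}=\alpha-C_j=C_i-\beta$ for all $\alpha\in C_i$ and $\beta\in C_j$. So $|C_i|=|C_j|$, and if this number exceeds $1$ then $C_j$ is invariant under the subgroup of order $3$. We exclude this by requiring $C_j$ to be disjoint from its translate by an element of order $3$, for $j=5,7$. These translations are short, as they have no component in $V$. Altogether, the conditions can be met exactly when each $C_i$ is a singleton. They mark an origin, and cut $T$ into a box whose faces are locally recognisable.

{\em Running a machine.} Regard the first six coordinates of the box as the tape of a fixed nondeterministic Turing machine, and the seventh as time. Initially the head is at the origin, and the cell $(x_1,\ldots,x_6)$ holds $\eta(x_1,\ldots,x_4)$ and its face markings. The machine copies this array to a line in the sixth direction, recovers $u$, and guesses and checks a satisfying assignment. This takes time polynomial in $q$, and we choose $L$ larger than this time. As in the proof of the Cook--Levin theorem, local conditions express that the first time slice is the initial configuration, that each later slice follows from the previous one, and that the last slice is accepting. Thus all our conditions can be met if and only if the formula is satisfiable.

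{\em Conversion to rules.} Combine the unknowns into one function $\tau_0$, and the conditions into one condition $(\tau_0(\kappa_1k),\ldots,\tau_0(\kappa_sk))\in\Sigma$, where $\kappa_1=1$ and $\Sigma$ is the set of allowed tuples. Let $\tau(k)$ be this tuple. It is constant on the cosets of $H=\bigcap_i\kappa_i^{-1}H_0\kappa_i$, which has the required form. For each $i$ and each symbol $\alpha$, take the rule that the $i$th entry of $\tau(k)$ is $\alpha$ if and only if the first entry of $\tau(\kappa_ik)$ is $\alpha$. Take also rules saying that $\tau(k)$ and $\tau(hk)$ have the same first entry, for $h$ in a set of coset representatives of $H$ in $H_0$. Conversely, the first entry of any $\tau$ obeying these rules is a valid $\tau_0$.
\end{proof}

For a rule $\varrho=(\kappa,A,A')$, put $H_\varrho=H\cdot\kappa^{-1}H\kappa\le\Phi$. If $\tau$ obeys $\varrho$, then whether $\tau(k)\in A$ depends only on $H_\varrho k$. We may therefore {\em add the rules $(\varphi,A,A)$}, for $\varphi$ in a set of coset representatives of $H$ in $H_\varrho$, without changing the solutions. Note that $H_\varrho=H$ whenever $\kappa\in\Phi$, and in particular for the added rules.

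\subsection{The hypergraph}

We now express the rules as equations in $0/1$ functions $X_j$ on $K$. Each {\em type} $j$ has a subgroup $H_j\le\Phi$, and $X_j$ is constant on the cosets $H_jk$. We use a function $P_\alpha$ with subgroup $H$ for each $\alpha\in\Sigma$, a function $X_\varrho$ with subgroup $H_\varrho$ for each rule, and a function $Q$ with subgroup $\Phi$. The equations, required for all $k\in K$, are
\begin{gather}
 \sum_{\alpha\in\Sigma}P_\alpha(k)=1, \label{eq:P}\\
 X_\varrho(k)+\sum_{\alpha\notin A}P_\alpha(k)=1,\qquad
 X_\varrho(\kappa^{-1}k)+\sum_{\alpha\notin A'}P_\alpha(k)=1, \label{eq:X}\\
 Q(\kappa k)=1. \label{eq:Q}
\end{gather}
Here (\ref{eq:X}) is taken for each rule $\varrho=(\kappa,A,A')$. Equation (\ref{eq:Q}) is taken for $\kappa=1$ and for one lift $\kappa$ of each of the seven unit vectors of $T$.

We pad the system in two ways. First, add equations $X_j(k)+X'(k)=1$, each with a new function $X'$ with subgroup $H_j$, until the number of equations containing each type is a power of $3$. Second, add equations $Q'(k)=1$, each with a new function $Q'$ with subgroup $\Phi$. Do this until these form more than half of all the equations, and the total number $J$ of equations is a power of $3$.

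The system has bounded size, and any $\tau$ as in Lemma~\ref{lemma:rules} gives a solution. A type occurs at most once in each equation, and each term $X_j(\kappa k)$ satisfies $\kappa H\kappa^{-1}\le H_j$.

To merge the equations we use a random partition, following \cite{GT24}. For a sufficiently large power $\ell$ of $3$, there is a list $(\cE_h)_{h\in\Z_\ell}$, containing each equation $\ell/J$ times, such that
\begin{itemize}
\item[($*$)] for any equations $\cE,\cE'$, possibly equal, and any $d\ne0$ in $\Z_\ell$, there is $h$ with $\cE_h=\cE$ and $\cE_{h+d}=\cE'$.
\end{itemize}
Indeed, treat the indices $h$ independently, giving $h$ each equation with probability $1/(2J)$ and leaving it blank otherwise. For each $d\ne0$ there are at least $\ell/3$ disjoint pairs $\{h,h+d\}$. So ($*$) fails with probability at most $J^2\ell(1-1/(4J^2))^{\ell/3}$, which tends to $0$. With probability tending to $1$, no equation is used more than $\ell/J$ times, and the blanks can then be filled. Thus $\ell$ is bounded.

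Define a hypergraph $\cH_0$ as follows. Its sites are the pairs $(Hk,i)$ with $i\in\Z_\ell$. Its edges are the triples $(j,H_jk,i')$, and we call $i'\in\Z_\ell$ the {\em layer} of the edge. The site $(Hk,i)$ lies in the edge $(j,H_j\kappa k,i')$ whenever $X_j(\kappa k)$ is a term of $\cE_{i-i'}$. With the group $K_0=K\times\Z_\ell$, acting by right multiplication, and its subgroup $\Phi$, this is a symmetric hypergraph.

Each site lies in a bounded number $t$ of edges, no two of which have both the same type and the same layer. An edge of type $j$ has one part for each $h$ such that $j$ occurs in $\cE_h$, and its parts have size $|H_j:H|$. So edges have bounded size, and the number of parts of an edge is a power of $3$.

\begin{lemma} \label{lemma:base}
If the formula is satisfiable, then $\cH_0$ has a perfect matching. If $\cH_0$ has a half-matching, then the formula is satisfiable.
\end{lemma}

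\begin{proof}
Given a solution of the equations, the edges $(j,H_jk,0)$ with $X_j(k)=1$ form a perfect matching.

Conversely, take a half-matching. Call $\{Hk\}\times\Z_\ell$ a {\em stack} over $\Phi k\in T$. By ($*$), two edges of different layers which meet the same stack share a site in it. So the full edges meeting a stack all have the same layer. Some stack has at least half of its sites in full edges, and by translation we may assume that their layer is $0$. More than half of the $\cE_h$ are of the form $Q'(k)=1$, so one of these full edges is $\Phi$-invariant.

Call $x\in T$ {\em clean} if some full $\Phi$-invariant edge $e$ of layer $0$ meets the stacks over $x$. We have just found a clean element. Let $x$ be clean, and let $f$ be an edge of nonzero layer meeting a stack over $x$. Then $f$ shares a site with $e$, and hence a whole part of $f$ lies in $e$. By balance, $f$ is unused. So all sites over $x$ choose edges of layer $0$.

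Now let $\cE_h$ be the equation $Q(\kappa k)=1$. The sites $(Hk,h)$ over $x$ lie in only one edge of layer $0$, and they form a part of it. By balance this edge is full. It also meets the stacks over $\kappa x$, through the equation $Q(k)=1$, so $\kappa x$ is clean. Therefore every element of $T$ is clean, and only edges of layer $0$ are used.

An edge with $H_j=H$ has parts of size $1$, so it is full or unused. By (\ref{eq:P}), for each $Hk$ exactly one of the edges belonging to the $P_\alpha(k)$ is full. Let $\tau(k)$ be the corresponding symbol $\alpha$.

Consider a rule $\varrho=(\kappa,A,A')$ and the edge $e=(\varrho,H_\varrho k,0)$. Let $\cE_h$ and $\cE_{h'}$ be the two equations (\ref{eq:X}) for $\varrho$. The site $(Hk,h)$ chooses $e$ if and only if $\tau(k)\in A$. The site $(H\kappa k,h')$ chooses $e$ if and only if $\tau(\kappa k)\in A'$. So $\tau$ obeys $\varrho$ provided that all such edges $e$ are full or unused.

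This is the case when $H_\varrho=H$, so $\tau$ obeys the added rules. It follows that, for every $\varrho$, whether $\tau(k)\in A$ depends only on $H_\varrho k$. Hence the part $\{(Hk',h):k'\in H_\varrho k\}$ of $e$ chooses $e$ either everywhere or nowhere, and by balance $e$ is full or unused. So $\tau$ obeys all the rules, and the formula is satisfiable by Lemma~\ref{lemma:rules}.
\end{proof}

\subsection{Enlarging the edges} \label{sec:enlarge}

It remains to make the hypergraph admissible.

\begin{proof}[of Proposition~\ref{prop:hard}]
The stabiliser of a site $(Hk,i)$ consists of the elements of $\Phi$ vanishing on $V_0+a$, where $a$ is the component of $k$ in $V$. All the elements $\kappa$ in our equations are short. So, for each edge $e$ of $\cH_0$, the group $\Phi_{(e)}$ is defined by vanishing on a subset of a translate of $\{0,\ldots,\nu\}^4$, where $\nu$ is bounded independently of $q_0$. Fix a power $q_0>4\nu$ of $3$. Lemma~\ref{lemma:periodic} gives a normal subgroup $\Lambda$ of $K_0$, of bounded order, such that
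\begin{equation} \label{eq:Lambda}
 \Lambda\Phi_{(e)}=\Phi\qquad\mbox{for every edge }e.
\end{equation}
Let $b$ be the maximum of $|\Lambda|$ and the sizes of the edges, and let $m$ be the least power of $3$ exceeding $4t^2b$.

The centraliser of $\Lambda$ in $K$ is a normal subgroup of $K_0$ of bounded index, and it contains $\Phi$. Call its orbits on edges {\em colours}. There are boundedly many colours, and $K_0$ permutes them. The edges through a site have distinct colours, since a colour determines the type and the layer. All edges of a colour $\gamma$ have the same stabiliser $\Lambda_\gamma$ in $\Lambda$, and the same number $m_\gamma$ of parts, which divides $m$. Put
$$
 W_\gamma=\Z_{m/m_\gamma},\qquad W=\prod_\gamma W_\gamma.
$$
The group $K_0$ acts on $W$ by permuting the coordinates, and $\Phi$ acts trivially.

The sites of $\cH$ are the pairs $(x,w)$, with $x$ a site of $\cH_0$ and $w\in W$. Its edges are the sets $e\times I$, where $e$ is an edge of $\cH_0$, of colour $\gamma$ say, and $I$ is a coset of $W_\gamma$ in $W$. Let $\Phi^*$ be the group of functions $\psi:W\to\Phi$ of the form
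$$
 \psi(w)=\varphi\prod_\gamma\psi_\gamma(w_\gamma),\qquad\varphi\in\Phi,\quad\psi_\gamma:W_\gamma\to\Lambda_\gamma,
$$
acting by $(x,w)\mapsto(x\psi(w),w)$. On a coset of $W_\gamma$, the function $\psi$ is constant modulo $\Lambda_\gamma$, so it maps edges to edges. Let $K^*$ be generated by $\Phi^*$, the translations of $W$, and $K_0$ acting on both coordinates. This is a $3$-group, transitive on sites, in which $\Phi^*$ is an elementary abelian normal subgroup. The stabiliser of $(x,w)$ consists of the $\psi\in\Phi^*$ with $\psi(w)\in\Phi_x$, and it fixes every edge through $(x,w)$. So $\cH$, with $K^*$ and $\Phi^*$, is a symmetric hypergraph. We check admissibility.

(A1) Each site lies in $t$ edges. If two distinct edges $e\times I$ and $f\times I'$ meet, then $e$ and $f$ have different colours. Hence $|I\cap I'|=1$, and the edges share at most $b$ sites.

(A2) The parts of $e\times I$ are the sets $O\times\{w\}$, with $O$ a part of $e$ and $w\in I$. There are $m$ of them.

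(A3) Take the sets $e\times\{w\}$ as clusters. Let $\psi\in\Phi^*$ fix $e\times I$, and let $w\ne w'$ be in $I$, so that $w_\gamma\ne w'_\gamma$. By (\ref{eq:Lambda}), some $\lambda\in\Lambda$ acts on $e$ as $\psi(w)$ does, and $\lambda\in\Lambda_\gamma$. Let $\psi'\in\Phi^*$ equal $\lambda$ where the $\gamma$-coordinate is $w_\gamma$, and be trivial elsewhere. Then $\psi'$ fixes $e\times\{w'\}$ pointwise, and $\psi(\psi')^{-1}$ fixes $e\times\{w\}$ pointwise.

(A4) This holds for the constant functions with values in $\Lambda$, by (\ref{eq:Lambda}).

A perfect matching of $\cH_0$ gives one of $\cH$, by taking all edges $e\times I$ above its edges. Conversely, a half-matching of $\cH$ induces a balanced assignment of $\cH_0$ for each fixed $w$. Full edges remain full, so for some $w$ this is a half-matching. Lemma~\ref{lemma:base} now gives the two required implications.

Finally, $\cH$ has $O(|T|)=O(q^5L^2)$ sites. A basis of $\Phi$ and the elements of $K$ used above are found by solving linear systems with $q^4$ unknowns. A coset $Hk$ is recorded by the image of $k$ in $T$ and the restriction of its component $\varphi$ to $V_0$. All other data have bounded size, so the construction takes polynomial time.
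\end{proof}

\section{The complexity of remoteness} \label{sec:complexity}

\begin{proof}[of Theorem~\ref{th:main}]
The orbits of $G$ on ordered pairs can be computed from its generators in polynomial time. So a transversal can be verified by the criterion in Section~\ref{sec:intro}, and the problem is in NP.

Given a Boolean formula, construct $\cH$ by Proposition~\ref{prop:hard}, and let $G=G(\widetilde\cH)$. This group is soluble and transitive. If $\cH$ has site set $B$, then $|R|\le b|B|$, so the degree $n$ of $G$ is a power of $3$ not exceeding $b|B|^2m^{2t}$. We can write down generators of $G$ in polynomial time: those of the group acting on $\widetilde\cH$, together with generators for each $\sigma_e$ and each value $\delta_{x,e}(y)$ in (\ref{eq:M}).

If the formula is satisfiable, then $\cH$ has a perfect matching, and $r(G)=n-1$ by Proposition~\ref{prop:complete}. Conversely, if $r(G)=n-1$, then $\widetilde\cH$ has a half-matching by Proposition~\ref{prop:sound}. Its restriction to some copy of $\cH$ is a half-matching, so the formula is satisfiable.
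\end{proof}

In the form in which the question was put in \cite{CG12}, the answer is as follows.

\begin{corollary}
Given generators of a transitive group $G$ of degree $n$, it is coNP-complete to decide whether $r(G)=n$.
\end{corollary}

\paragraph{Remark} For soluble groups of degree a power of $3$, Theorem~\ref{th:soluble} settles the case where the point stabiliser has no involution, and Theorem~\ref{th:main} shows that the problem is NP-complete once involutions are allowed. The groups in our reduction are imprimitive and have large Sylow $2$-subgroups. We have not determined the complexity for primitive groups, or for groups of twice odd order.

\end{document}
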